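\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceiling}[1]{\lceil #1\rceil}

\title{Hadamard difference sets in fourth powers of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The list of abelian groups known to contain a Hadamard difference set has not changed since 1997. Every group on the list has an elementary abelian Sylow $p$-subgroup for each $p\ge5$, and the groups known to contain a reversible example have this property for $p=3$ as well. We show that these restrictions are not necessary. For every finite abelian group $A$, the group $\Z_2^2\times A^4$ contains a reversible Hadamard difference set, and $A^4$ contains a Hadamard difference set if and only if $A$ has even order. This answers a question of Davis and Jedwab about building sets on groups of odd order. When $A$ is nontrivial of odd order, we also obtain a Paley type partial difference set in $A^4$. The construction is explicit. It lifts a collection of signed subsets from $\Z_p^4$ to $\Z_{p^a}^4$ using three quadratic subrings of a finite local ring, and then applies a product construction.
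\end{abstract}

\section{Introduction}\label{sec1}

Functions from a finite group to $\{1,-1\}$ that are orthogonal to all their nontrivial translates are studied in several subjects. In design theory they give regular Hadamard matrices and symmetric designs. In signal processing they are called perfect binary arrays. In cryptography, where the group is an elementary abelian $2$-group, they are the bent functions. In graph theory, those that are invariant under inversion give strongly regular Cayley graphs. See \cite[Chap.~VI]{BJL} and \cite{Ma} for background.

All of these objects can be described by a difference set. A $k$-subset $D$ of a group $G$ of order $v$ is a \emph{$(v,k,\lambda)$ difference set} if every nonidentity element of $G$ has exactly $\lambda$ representations $xy^{-1}$ with $x,y\in D$. It is a \emph{Hadamard difference set} if
\[
(v,k,\lambda)=(4n^2,\,2n^2-n,\,n^2-n)
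\]
for a positive integer $n$, and it is \emph{reversible} if it is closed under inversion. The central problem is to decide which abelian groups contain a Hadamard difference set, and which contain a reversible one.

For $2$-groups the first question is answered by an exponent bound \cite{K,T65}. Much less is known about the odd part of the group. The published constructions allow only direct products of the groups in the first five rows of Table~\ref{tab-known}, the last of which was found by Chen \cite{C} in 1997. The resulting list of groups \cite[Chap.~VI, Thm.~12.15]{BJL} is still the one recorded in 2026 \cite{KLS}; later constructions such as \cite{MX,S} give new difference sets in groups that are already on it. In particular, no group on the list has an element of order $p^2$ for a prime $p\ge5$, and no abelian group known to contain a reversible example has an element of order $p^2$ for an odd prime~$p$. Davis and Jedwab showed that their recursive construction accepts any group of odd order carrying a certain family of four subsets, and they asked whether such a family exists on any further groups \cite{DJ}.

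\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\caption{Groups $G$ of odd prime power order for which a Hadamard difference set in $\Z_2^2\times G$ has been constructed directly, where $p$ is prime}
\label{tab-known}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Group $G$ & Restrictions & Reversible & Source\\ \hline
$\Z_3^2$ & & yes & \cite{Me,T84}\\ \hline
$\Z_{3^a}^2$ & $a\ge2$ & no & \cite{ADJS}\\ \hline
$\Z_p^4$ & $p\equiv3\pmod 4$ & yes & \cite{X}\\ \hline
$\Z_p^4$ & $p\in\{5,13,17\}$ & yes & \cite{ET,WX}\\ \hline
$\Z_p^4$ & $p$ odd & yes & \cite{C}\\ \hline\hline
$\Z_{p^a}^4$ & $p$ odd and $a\ge1$ & yes & Theorems~\ref{thm-equiv} and~\ref{thm-lift}\\ \hline
\end{tabular}
\end{center}
\end{table}

We shall answer this question by constructing such a family on the fourth power of every abelian group of odd order. The following theorem, which follows from Corollaries~\ref{cor-HDS}, \ref{cor-fourth} and~\ref{cor-Paley}, summarizes the consequences.

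\begin{theorem}\label{thm-preview}
Let $A$ be a finite abelian group.
\begin{enumerate}[$(i)$]
\item The group $\Z_2^2\times A^4$ contains a reversible Hadamard difference set.
\item The group $A^4$ contains a Hadamard difference set if and only if $|A|$ is even.
\item If $|A|>1$ is odd, then $A^4$ contains a Paley type partial difference set.
\end{enumerate}
\end{theorem}

The case $A=\Z_m$ of part $(ii)$ says that, for $m>1$, an $m\times m\times m\times m$ perfect binary array exists exactly when $m$ is even. The power $4$ in part $(i)$ cannot be lowered (Corollary~\ref{cor-iff}). The groups in Theorem~\ref{thm-preview} are new, but their orders already occur in \cite{C,P10}.

Our strategy is taken from the work of Jedwab and Li on packings of partial difference sets \cite{JL}. They start from a spread of an elementary abelian group, raise the exponent at fixed rank by lifting all the parts of a partition together, and then reach other groups by a product construction. This gave them reversible Hadamard difference sets in $2$-groups. We follow the same plan for a partition of a group of odd order into two parts, each of which carries two patterns of signs. The difficulty is that the sign patterns come from three different families of subgroups, whose lifts must continue to define the same partition. We resolve it by a factorization of the units of a local ring into units of three of its subrings.

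Section~\ref{sec2} reviews earlier work. Section~\ref{sec3} defines signed packings, relates them to difference sets, and gives a product construction. Section~\ref{sec4} describes the ring and its families of subgroups, and Section~\ref{sec5} uses them to construct signed packings of increasing exponent. Sections~\ref{sec6} and~\ref{sec7} derive the results on Hadamard difference sets and on Paley type partial difference sets. Section~\ref{sec8} lists questions that remain open.

\section{Historical Overview}\label{sec2}

In this section, we fix notation and state the earlier results that we shall use or extend. All groups are finite.

Let $G$ be an abelian group with identity $1_G$ and principal character $\chi_0$. We write $[X]_g$ for the coefficient of $g$ in a group ring element $X$, put $\chi(X)=\sum_g[X]_g\chi(g)$ for each character $\chi$, and identify a subset of $G$ with the sum of its elements in $\Z[G]$. Orthogonality of characters gives the inversion formula and Parseval's identity
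\begin{equation}\label{eqn-fourier}
|G|\,[X]_g=\sum_\chi\chi(X)\overline{\chi(g)},
\qquad
\sum_\chi|\chi(X)|^2=|G|\sum_g\big|[X]_g\big|^2.
\end{equation}
It follows that a subset is closed under inversion if and only if all its character sums are real. If $|G|=4n^2$, then a subset $D$ of size $2n^2-n$ is a Hadamard difference set if and only if $|\chi(D)|=n$ for all $\chi\ne\chi_0$ \cite{T65}. We shall use the next observation repeatedly.

\begin{lemma}\label{lem-half}
Let $X\in\Z[G]$, let $\chi$ be a character of $G$, and let $m$ be an odd integer. If $2\chi(X)\in m\Z$, then $\chi(X)\in m\Z$.
\end{lemma}
\begin{proof}
The algebraic integer $\chi(X)$ is rational, so it is an integer, and $m$ is coprime to~$2$.
\end{proof}

The families of four subsets mentioned in Section~\ref{sec1} are the $\big(\frac{n(n-1)}2,n,4,+\big)$ covering extended building sets of \cite{DJ}. We need no other parameters, so we shorten the name.

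\begin{definition}\label{def-EBS}
Let $G$ be an abelian group of odd order $n^2$. A \emph{covering EBS on $G$} is a family of subsets $D_1,D_2,D_3,D_4$ of $G$, with $|D_1|=\frac{n(n+1)}2$ and $|D_2|=|D_3|=|D_4|=\frac{n(n-1)}2$, such that for each $\chi\ne\chi_0$ one of the four sums $\chi(D_i)$ has absolute value $n$ and the other three are~$0$.
\end{definition}

We divide the previous results into three classes.

\begin{enumerate}[(1)]
\item \emph{Hadamard difference sets.}

The following result reduces the known constructions to groups of odd prime power order. Part $(ii)$ goes back to Turyn \cite{T84}, and part $(iii)$ to Arasu, Davis, Jedwab and Sehgal~\cite{ADJS}.

\begin{result}[{\cite[Sect.~6]{DJ}}]\label{res-DJ}
Let $G$ and $G'$ be abelian groups of odd square order.
\begin{enumerate}[$(i)$]
\item If $G$ has a covering EBS, then $K\times G$ contains a Hadamard difference set for every $d\ge0$ and every abelian group $K$ of order $2^{2d+2}$ and exponent at most $2^{d+2}$.
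\item If $G$ and $G'$ each have a covering EBS, then so does $G\times G'$.
\item The group $\Z_{3^a}^2$ has a covering EBS for every $a\ge1$.
\end{enumerate}
\end{result}

The only other known ingredient is a covering EBS on $\Z_p^4$. Xia \cite{X} found one for $p\equiv3\pmod4$ using cyclotomy. Wilson and Xiang \cite{WX} showed that it is enough to find a spread of $\mathrm{PG}(3,p)$, each half of which splits into two so-called sets of type~Q, and Chen \cite{C} found such configurations for all odd~$p$. Momihara and Xiang \cite{MX} later gave many more. Polhill \cite{P08} constructed sets of type~Q in some nonelementary abelian groups, but these groups have no spread (see \cite[Sect.~3]{JL}), so the Wilson--Xiang theorem does not apply to them.

\item \emph{Reversible Hadamard difference sets.}

Reversible examples are known in $\Z_2^2\times G$, where $G$ is a direct product of groups $\Z_3^2$ and $\Z_p^4$. All the other known groups are obtained using the next result.

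\begin{result}[{\cite{Me}, \cite[Chap.~VI, Sect.~14]{BJL}, \cite[Sect.~8]{JL}}]\label{res-rev}
\quad
\begin{enumerate}[$(i)$]
\item Every nontrivial group $\Z_4^w\times T^2$, where $w\ge0$ and $T$ is an abelian $2$-group, contains a reversible Hadamard difference set.
\item If two abelian groups contain reversible Hadamard difference sets, then so does their direct product.
\end{enumerate}
\end{result}

McFarland found a strong restriction on the order of the group.

\begin{result}[{\cite{McF}}]\label{res-McF}
If an abelian group of order $4n^2$ contains a reversible Hadamard difference set, then the square-free part of $n$ divides~$6$.
\end{result}

We shall enlarge the lists of groups in classes (1) and (2) in Corollary~\ref{cor-HDS}.

\item \emph{Paley type partial difference sets.}

Let $G$ be an abelian group of order $v>1$. A \emph{Paley type partial difference set} in $G$ is an inverse-closed subset $P$ of $G\setminus\{1_G\}$ whose Cayley graph is strongly regular with parameters $\big(v,\frac{v-1}2,\frac{v-5}4,\frac{v-1}4\big)$. A subset $P$ of $G\setminus\{1_G\}$ of size $\frac{v-1}2$ has this property if and only if $\chi(P)=\frac12(-1\pm\sqrt v)$ for all $\chi\ne\chi_0$ \cite[Cor.~3.3]{Ma}. Examples in nonelementary abelian $p$-groups are due to Davis \cite{D} and to Leung and Ma \cite{LM}. Polhill \cite{P10} used the ingredients of the known Hadamard difference sets to give examples of every order permitted by the following theorem of Wang.

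\begin{result}[{\cite{W}}]\label{res-Wang}
If an abelian group whose order $v$ is not a prime power contains a Paley type partial difference set, then $v=m^4$ or $v=9m^4$ for an odd integer~$m$.
\end{result}

To our knowledge, all Sylow subgroups are elementary abelian in the previous abelian examples whose order is not a prime power. We shall remove this restriction in Corollary~\ref{cor-Paley}.
\end{enumerate}

\section{Signed Packings}\label{sec3}

In this section, we define the configuration to be lifted, show that it is equivalent to a reversible Hadamard difference set, and give a product construction.

For a matrix $M=(M_{ij})$ with entries in $\Z[G]$, let $[M]_g$ be the integer matrix $([M_{ij}]_g)$.

\begin{definition}[Signed packing]\label{def-signed}
Let $G$ be an abelian group of odd order $n^2$. A \emph{signed packing in $G$} is a $2\times2$ matrix $M$ with entries in $\Z[G]$ such that
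\begin{enumerate}[(S1)]
\item $[M]_{1_G}$ is the identity matrix;
\item for each $g\ne1_G$, one column of $[M]_g$ is zero and the other has both entries in $\{1,-1\}$;
\item $\chi(M_{ij})\in n\Z$ for all $i,j$ and all characters $\chi$ of $G$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem-signed}
\quad
\begin{enumerate}[$(i)$]
\item Condition (S2) partitions $G\setminus\{1_G\}$ into sets $S_1$ and $S_2$, according to which column is nonzero. Away from the identity, $M_{1j}$ and $M_{2j}$ are two ways of attaching signs to $S_j$.
\item The sum of a character over a subgroup of order $n$ is $0$ or $n$. Hence every integer linear combination of subgroups of order $n$ satisfies the divisibility in (S3), however these subgroups intersect.
\end{enumerate}
\end{remark}

\begin{example}\label{ex-nine}
The identity matrix is a signed packing in the trivial group. If $N_1,N_2,N_3,N_4$ are the subgroups of order $3$ of $G=\Z_3^2$, then
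\[
\begin{pmatrix}
N_3+N_4-G & N_3-N_4\\
N_1-N_2 & N_1+N_2-G
\end{pmatrix}
\]
is a signed packing in $G$, with $S_1=(N_1\cup N_2)\setminus\{1_G\}$.
\end{example}

Although (S3) asks only for divisibility, parity and Parseval's identity then determine the size of the character sums. An argument of this kind was used for skew Hadamard difference sets in \cite{CXS}.

\begin{theorem}\label{thm-equiv}
Let $G$ be an abelian group of odd order $n^2$. The following statements are equivalent.
\begin{enumerate}[$(i)$]
\item There is a signed packing in $G$.
\item There is a covering EBS on $G$ whose four subsets are closed under inversion.
\item There is a reversible Hadamard difference set in $\Z_2^2\times G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\Z_2^2=\{k_1,k_2,k_3,k_4\}$.

$(i)\Rightarrow(ii)$. Let $M$ be a signed packing, and put
\[
H_1=M_{11}+M_{12},\quad H_2=M_{11}-M_{12},\quad H_3=M_{22}+M_{21},\quad H_4=M_{22}-M_{21}.
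\]
By (S1) and (S2), all coefficients of each $H_i$ are $\pm1$, so $H_i=G-2D_i$ for a subset $D_i$ of~$G$. By (S3), each $\chi(H_i)$ lies in $n\Z$. We claim that
\begin{equation}\label{eqn-lower}
\sum_{i=1}^4\chi(H_i)^2\ge4n^2\quad\mbox{for every character $\chi$ of $G$}.
\end{equation}
Each $\chi_0(H_i)$ is a sum of an odd number of terms $\pm1$, so it is a nonzero multiple of $n$. This proves \eqref{eqn-lower} for $\chi_0$. Now let $\chi\ne\chi_0$. Then $\chi(H_i)=-2\chi(D_i)$ lies in $2n\Z$ by Lemma~\ref{lem-half}. By (S1) and (S2), we have $M_{11}+M_{21}=1_G+2X$ for some $X\in\Z[G]$, and $\chi(X)$ is an integer by (S3) and Lemma~\ref{lem-half}. Therefore
\[
\chi(H_1+H_2+H_3-H_4)=2\chi(M_{11}+M_{21})=2+4\chi(X)\ne0.
\]
So some $\chi(H_i)$ is a nonzero multiple of $2n$, which proves the claim.

By \eqref{eqn-fourier}, the left side of \eqref{eqn-lower} sums to $4n^4$ over the $n^2$ characters. Hence equality holds in \eqref{eqn-lower} for every $\chi$. This means that $\chi_0(H_i)=\pm n$ for each $i$, and that for $\chi\ne\chi_0$ one of the $\chi(H_i)$ is $\pm2n$ and the others are $0$. Replacing $D_i$ by its complement changes the sign of $H_i$, so we may arrange that $\chi_0(H_1)=-n$ and that $\chi_0(H_i)=n$ for $i>1$. Then $D_1,\dots,D_4$ is a covering EBS, and all its character sums are real.

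$(ii)\Rightarrow(iii)$. The set $D=\sum_ik_iD_i$ is closed under inversion and has size $2n^2-n$. Let $(\psi,\chi)$ be a nonprincipal character of $\Z_2^2\times G$. Its sum over $D$ is $\sum_i\psi(k_i)\chi(D_i)$. If $\chi\ne\chi_0$, this has absolute value $n$ by Definition~\ref{def-EBS}. If $\chi=\chi_0$, then $\sum_i\psi(k_i)=0$ and the sum equals $\psi(k_1)n$.

$(iii)\Rightarrow(i)$. Write the difference set as $\sum_ik_iD_i$, and put $H_i=G-2D_i$. Then $\sum_i\psi(k_i)\chi(H_i)=\pm2n$ for every character $(\psi,\chi)$, including the principal one. Applying \eqref{eqn-fourier} in $\Z_2^2$ gives $\chi(H_i)\in n\Z$ and $\sum_i\chi(H_i)^2=4n^2$. For $\chi\ne\chi_0$ we have $\chi(H_i)\in2n\Z$ as before, so the element $Y=\sum_iD_i$ satisfies $\chi(Y)=\pm n$, which is odd. Thus, for $g\ne1_G$, the integer
\[
n^2\big([Y]_{1_G}-[Y]_g\big)=\sum_{\chi\ne\chi_0}\chi(Y)\big(1-\overline{\chi(g)}\big)
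\]
differs from $\sum_{\chi}\big(1-\overline{\chi(g)}\big)=n^2$ by twice an algebraic integer, and so is odd. It follows that $\prod_i[H_i]_g=-\prod_i[H_i]_{1_G}$. Change the signs of the $H_i$ so that each $[H_i]_{1_G}=1$. Then, for each $g\ne1_G$, exactly one of the equalities $[H_1]_g=[H_2]_g$ and $[H_3]_g=[H_4]_g$ holds. Therefore
\[
\frac12\begin{pmatrix}H_1+H_2&H_1-H_2\\H_3-H_4&H_3+H_4\end{pmatrix}
\]
satisfies (S1) and (S2), and it satisfies (S3) by Lemma~\ref{lem-half}.
\end{proof}

The product construction is matrix multiplication.

\begin{theorem}\label{thm-product}
If there are signed packings in $G$ and in $G'$, then there is a signed packing in $G\times G'$.
\end{theorem}
\begin{proof}
Let $M$ and $M'$ be the signed packings, where $|G|=n^2$ and $|G'|=n'^2$, and form $MM'$ over $\Z[G\times G']$. Then $[MM']_{(g,g')}=[M]_g[M']_{g'}$, which gives (S1). The matrices allowed in (S2) are those of the form $\mathbf{v}\mathbf{e}_j^{\mathsf T}$, where $\mathbf{v}\in\{1,-1\}^2$ and $\mathbf{e}_j$ is a standard basis vector. They are closed under multiplication, because $(\mathbf{v}\mathbf{e}_j^{\mathsf T})(\mathbf{w}\mathbf{e}_k^{\mathsf T})=(w_j\mathbf{v})\mathbf{e}_k^{\mathsf T}$. This gives (S2). A character $(\chi,\chi')$ maps the $(i,k)$ entry of $MM'$ to $\sum_j\chi(M_{ij})\chi'(M'_{jk})\in nn'\Z$, which gives (S3).
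\end{proof}

\begin{remark}
In view of Theorem~\ref{thm-equiv}, Theorem~\ref{thm-product} is Turyn's composition theorem \cite{T84} in matrix form. Definition~\ref{def-signed} is likewise a reformulation of known structures, namely Turyn's special Williamson matrices and the configuration of \cite{WX}. Its advantage for lifting is that it does not mention a spread.
\end{remark}

\section{Subgroups from Three Subrings}\label{sec4}

In this section, we construct the subgroups of order $p^{2a}$ of $\Z_{p^a}^4$ that will take the place of a spread, and determine which of them contain a given element.

Throughout this section and the next, $p$ is an odd prime, $a$ is a positive integer, and $\nu$ is an integer that is a quadratic nonresidue modulo~$p$. Let
\[
R=\Z_{p^a}[x,y]/(x^2-\nu,\;y^2-p),
\]
and let $\om$ and $\pi$ be the images of $x$ and $y$, so that $\om^2=\nu$ and $\pi^2=p$. The additive group of $R$ is $\Z_{p^a}^4$, with basis $1,\om,\pi,\om\pi$. The subrings
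\[
R_0=\Z_{p^a}[\om],\qquad R_1=\Z_{p^a}[\pi],\qquad R_2=\Z_{p^a}[\om\pi]
\]
each have order $p^{2a}$. An asterisk denotes the group of units of a ring.

The elements $p$, $\pi$ and $\om\pi$ are nilpotent, and the quotients $R_0/pR_0$, $R_1/\pi R_1$, $R_2/\om\pi R_2$ and $R/\pi R$ are fields. In each of these four rings, every nonzero element is therefore a unit times a power of the indicated nilpotent element. In particular,
\begin{equation}\label{eqn-subrings}
\begin{aligned}
R_0\setminus\{0\}&=\{\pi^{2k}u \mid 0\le k<a,\ u\in R_0^*\},\\
R_1\setminus\{0\}&=\{\pi^{k}c(1+s\pi) \mid 0\le k<2a,\ c\in\Z_{p^a}^*,\ s\in\Z_{p^a}\},\\
R_2\setminus\{0\}&=\{\pi^{k}\om^kc(1+t\om\pi) \mid 0\le k<2a,\ c\in\Z_{p^a}^*,\ t\in\Z_{p^a}\}.
\end{aligned}
\end{equation}
Since $R=R_0\oplus\pi R_0$, we have
\begin{equation}\label{eqn-ideal}
\pi^\ell R=p^{\ceiling{\ell/2}}R_0\oplus\pi p^{\floor{\ell/2}}R_0\quad\mbox{for $0\le\ell\le2a$},
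\end{equation}
and this ideal has order $p^{4a-2\ell}$. Comparing orders shows that the annihilator of $\pi^{2a-\ell}$ is $\pi^\ell R$. So every nonzero $g\in R$ can be written as $\pi^{2a-\ell}z$ with $z\in R^*$ for a unique $\ell\in\{1,\dots,2a\}$, and $g$ determines $z$ precisely modulo $\pi^\ell R$. We call $\ell$ the \emph{level} of~$g$.

We now factor each unit of $R$ into units of the three subrings. Define
\[
\Phi(u,s,t)=u(1+s\pi)(1+t\om\pi)\quad\mbox{for $u\in R_0^*$ and $s,t\in\Z_{p^a}$}.
\]

\begin{lemma}\label{lem-factor}
The map $\Phi$ is a bijection from $R_0^*\times\Z_{p^a}\times\Z_{p^a}$ to $R^*$. For $1\le\ell\le2a$, we have $\Phi(u,s,t)\equiv\Phi(u',s',t')\pmod{\pi^\ell R}$ if and only if
\[
u\equiv u'\pmod{p^{\ceiling{\ell/2}}}\qquad\mbox{and}\qquad(s,t)\equiv(s',t')\pmod{p^{\floor{\ell/2}}}.
\]
\end{lemma}

\begin{proof}
Put $m=\ceiling{\ell/2}$ and $j=\floor{\ell/2}$. The conditions are sufficient because $p^m$ and $\pi p^j$ lie in $\pi^\ell R$. For the converse, expand
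\[
\Phi(u,s,t)=u(1+pst\om)+\pi u(s+t\om).
\]
By \eqref{eqn-ideal}, congruence modulo $\pi^\ell R$ gives the following congruences in $R_0$:
\begin{align}
u(1+pst\om)&\equiv u'(1+ps't'\om)\pmod{p^m},\label{eqn-first}\\
u(s+t\om)&\equiv u'(s'+t'\om)\pmod{p^j}.\nonumber
\end{align}
Both sides of \eqref{eqn-first} are units and $m\ge j$, so we may divide to obtain
\[
\frac{s+t\om}{1+pst\om}\equiv\frac{s'+t'\om}{1+ps't'\om}\pmod{p^j}.
\]
Suppose that $(s,t)\equiv(s',t')\pmod{p^i}$, where $0\le i<j$. Then the denominators agree modulo $p^{i+1}$, so the numerators do too, and $(s,t)\equiv(s',t')\pmod{p^{i+1}}$. By induction, $(s,t)\equiv(s',t')\pmod{p^j}$. The denominators therefore agree modulo $p^{j+1}$. Since $m\le j+1$, we conclude from \eqref{eqn-first} that $u\equiv u'\pmod{p^m}$.

The case $\ell=2a$ shows that $\Phi$ is injective. It is surjective because $R^*=R_0^*+\pi R_0$ has $|R_0^*|\,p^{2a}$ elements.
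\end{proof}

\begin{definition}\label{def-coords}
Let $g\in R$ be nonzero of level $\ell$. We say that $g$ has \emph{coordinates} $(u,s,t)$ if
\[
g=\pi^{2a-\ell}\,\Phi(u,s,t),
\]
where $u\in R_0^*$ and $s,t$ are integers satisfying $0\le s,t<p^{\floor{\ell/2}}$.
\end{definition}

\noindent
By Lemma~\ref{lem-factor}, coordinates exist, the integers $s$ and $t$ are unique, and $u$ is unique modulo $p^{\ceiling{\ell/2}}$.

For $1\le m\le a$ and $u,u'\in R_0^*$, write $u\sim_m u'$ if $u\equiv cu'\pmod{p^m}$ for some $c\in\Z_{p^a}^*$. The classes of $\sim_m$ are the cosets of the subgroup $\Z_{p^a}^*(1+p^mR_0)$ of $R_0^*$, and their number is
\begin{equation}\label{eqn-classes}
\frac{(p^2-1)p^{2m-2}}{(p-1)p^{m-1}}=(p+1)p^{m-1}.
\end{equation}
For $u\in R_0^*$ and $s,t\in\Z_{p^a}$, define the following additive subgroups of $R$, where products are taken in the ring $R$:
\begin{align*}
K_1(u,t)&=\Phi(u,0,t)\,R_1, & L_0(s,t)&=\Phi(1,s,t)\,R_0,\\
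K_2(u,s)&=\Phi(u,s,0)\,R_2, & L_1(s,t)&=\Phi(1,s,t)\,\pi R_0.
\end{align*}
Each is the image of $R_1$, $R_2$, $R_0$ or $\pi R_0$ under multiplication by a unit, so each has order~$p^{2a}$.

\begin{proposition}\label{prop-incidence}
Let $g\in R$ be nonzero, with level $\ell$ and coordinates $(u,s,t)$. Put $m=\ceiling{\ell/2}$ and $j=\floor{\ell/2}$. Then
\begin{enumerate}[$(i)$]
\item $g\in K_1(u',t')$ if and only if $u'\sim_m u$ and $t'\equiv t\pmod{p^j}$;
\item $g\in K_2(u',s')$ if and only if $u'\sim_m\om^\ell u$ and $s'\equiv s\pmod{p^j}$;
\item for $e\in\{0,1\}$, we have $g\in L_e(s',t')$ if and only if $\ell\equiv e\pmod2$ and $(s',t')\equiv(s,t)\pmod{p^j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=2a-\ell$. We read off the elements of level $\ell$ in each subgroup from \eqref{eqn-subrings}.

Those in $K_1(u',t')$ are the elements $\pi^k\Phi(cu',s'',t')$ with $c\in\Z_{p^a}^*$ and $s''\in\Z_{p^a}$. By Lemma~\ref{lem-factor}, one of them equals $g$ if and only if the conditions in $(i)$ hold.

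Those in $K_2(u',s')$ are the elements $\pi^k\Phi(c\om^ku',s',t'')$ with $c\in\Z_{p^a}^*$ and $t''\in\Z_{p^a}$. One of them equals $g$ if and only if $\om^ku'\sim_mu$ and $s'\equiv s\pmod{p^j}$. This gives $(ii)$, because $\om^{k+\ell}=\nu^a\in\Z_{p^a}^*$.

The subgroup $L_e(s',t')$ has elements of level $\ell$ only if $\ell\equiv e\pmod2$, and they are then the elements $\pi^k\Phi(u'',s',t')$ with $u''\in R_0^*$. Lemma~\ref{lem-factor} gives $(iii)$.
\end{proof}

\begin{remark}
The ring $R$ is a quotient of the ring of integers of $\mathbb{Q}_p(\sqrt\nu,\sqrt p)$, and $R_0,R_1,R_2$ come from the three quadratic subfields of this field. When $a=1$, the distinct subgroups $L_e(s,t)$ form the regular spread of $\Z_p^4$. When $a>1$, they still cover $R$ but they overlap, as described in Proposition~\ref{prop-incidence}~$(iii)$.
\end{remark}

\section{Lifting Construction of Signed Packings}\label{sec5}

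In this section, we attach weights to the subgroups of Section~\ref{sec4} so that their overlaps cancel. The rule is that, whenever a class modulo $p^m$ splits into classes modulo $p^{m+1}$, the weights of the new classes add up to the weight of the old one. For the coordinate $u$ we choose the weights recursively. Fix a set $U$ of representatives of the classes of $\sim_a$.

\begin{lemma}\label{lem-alpha}
There are functions $\alpha_1,\dots,\alpha_a:R_0^*\to\{1,-1\}$ such that $\alpha_m$ is constant on the classes of $\sim_m$ and, for all $u\in R_0^*$ and $1\le m\le a$,
\[
\alpha_m(\om u)=-\alpha_m(u),\qquad
\sum_{u'\in U,\ u'\sim_m u}\alpha_a(u')=\alpha_m(u),\qquad
\sum_{u'\in U}\alpha_a(u')=0.
\]
\end{lemma}

\begin{proof}
We have $\om^2\in\Z_{p^a}^*$, and $\om$ is not congruent modulo $p$ to an element of $\Z_{p^a}$. So, for each $m$, multiplication by $\om$ arranges the classes of $\sim_m$ in pairs $\{C,\om C\}$ with $C\ne\om C$. Let $\alpha_1$ take the value $1$ on one class of each pair and $-1$ on the other.

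Suppose that $\alpha_m$ has been defined, where $m<a$. By \eqref{eqn-classes}, each class of $\sim_m$ is a union of $p$ classes of $\sim_{m+1}$. Choose one class $C$ from each pair of classes of $\sim_m$. Let $\alpha_{m+1}$ equal $\alpha_m$ on $\frac{p+1}2$ of the classes inside $C$ and equal $-\alpha_m$ on the other $\frac{p-1}2$. Extend it to $\om C$ by $\alpha_{m+1}(\om u)=-\alpha_{m+1}(u)$. Then the values of $\alpha_{m+1}$ on the $p$ classes inside any class of $\sim_m$ add up to the value of $\alpha_m$ on that class. Iterating gives the second identity. The third follows from the first with $m=a$.
\end{proof}

For the coordinates $s$ and $t$ there is a formula for the weights. Let $\zeta=\sqrt{-1}\in\mathbb{C}$. From now on, the summation variables $s'$ and $t'$ range over the integers $0,1,\dots,p^a-1$.

\begin{lemma}\label{lem-sums}
Let $0\le j\le a$, and let $s,t$ be integers with $0\le s,t<p^j$. Then
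\[
\sum_{s'\equiv s\ (\mathrm{mod}\ p^j)}(-1)^{s'}=(-1)^s
\qquad\mbox{and}\qquad
\sum_{(s',t')\equiv(s,t)\ (\mathrm{mod}\ p^j)}\zeta^{\,s'+pt'}=\zeta^{\,s+pt}.
\]
\end{lemma}

\begin{proof}
Put $q=p^{a-j}$. The first sum is $(-1)^s\sum_{k=0}^{q-1}(-1)^k$, and $q$ is odd. The second is
\[
\zeta^{\,s+pt}\Big(\sum_{k=0}^{q-1}\theta^k\Big)\Big(\sum_{k=0}^{q-1}\theta^{pk}\Big),
\]
where $\theta=\zeta^{p^j}$ and $\theta^p$ are primitive fourth roots of unity. If $q\equiv1\pmod4$, then both bracketed sums equal $1$. Otherwise $q\equiv p\equiv3\pmod4$, and they equal $\theta$ and $\theta^p=\theta^{-1}$.
\end{proof}

We can now give the main construction.

\begin{theorem}\label{thm-lift}
Let $p$ be an odd prime and let $a$ be a positive integer. Then there is a signed packing in $\Z_{p^a}^4$.
\end{theorem}

\begin{proof}
Let $G$ be the additive group of $R$, whose identity is $0$, and let $n=p^{2a}$. Form the following linear combinations of subgroups of order $n$ in the group ring $\mathbb{C}[G]$:
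\begin{align*}
E_1&=\sum_{u'\in U}\sum_{t'}\alpha_a(u')(-1)^{t'}K_1(u',t'),\\
E_2&=\sum_{u'\in U}\sum_{s'}\alpha_a(u')(-1)^{s'}K_2(u',s'),\\
F&=\sum_{s',t'}\zeta^{\,s'+pt'}\big(L_0(s',t')+\zeta L_1(s',t')\big).
\end{align*}
Separate real and imaginary parts to write $F=F_1+\zeta F_2$. Each of $E_1,E_2,F_1,F_2$ is then an integer linear combination of subgroups of order $n$. We shall show that
\begin{equation}\label{eqn-M}
M=\begin{pmatrix}
F_1&\frac12(E_1-E_2)\\[3pt]
\frac12(E_1+E_2)&F_2
\end{pmatrix}
\end{equation}
is a signed packing in $G$.

Every subgroup contains $0$. Therefore $[E_1]_0=[E_2]_0=0$ by Lemma~\ref{lem-alpha}, and $[F]_0=1+\zeta$ by the case $j=0$ of Lemma~\ref{lem-sums}. This gives (S1).

Let $g\ne0$ have level $\ell$ and coordinates $(u,s,t)$. Put $m=\ceiling{\ell/2}$, and let $e\in\{0,1\}$ be congruent to $\ell$ modulo $2$. Proposition~\ref{prop-incidence} identifies the terms whose subgroup contains $g$, and Lemmas~\ref{lem-alpha} and~\ref{lem-sums} add up their weights:
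\begin{equation}\label{eqn-coeffs}
\begin{aligned}
[E_1]_g&=(-1)^t\alpha_m(u),\\
[E_2]_g&=(-1)^s\alpha_m(\om^\ell u)=(-1)^{e+s}\alpha_m(u),\\
[F]_g&=\zeta^{\,e+s+pt}.
\end{aligned}
\end{equation}
Since $p$ is odd, $e+s+pt$ has the same parity as $e+s+t$. There are two cases.

\begin{description}
\item[Case 1:] $e+s+t$ is even.\\
Then $[E_1]_g=[E_2]_g=\pm1$ and $[F]_g=\pm1$. The first column of $[M]_g$ has entries $\pm1$, and the second column is zero.

\item[Case 2:] $e+s+t$ is odd.\\
Then $[E_1]_g=-[E_2]_g=\pm1$ and $[F]_g=\pm\zeta$. The second column of $[M]_g$ has entries $\pm1$, and the first column is zero.
\end{description}

Thus $M$ has entries in $\Z[G]$ and satisfies (S2). By Remark~\ref{rem-signed}~$(ii)$, all character sums of $F_1$, $F_2$ and $E_1\pm E_2$ lie in $n\Z$. By Lemma~\ref{lem-half}, so do those of $\frac12(E_1\pm E_2)$. This gives~(S3).
\end{proof}

\begin{remark}\label{rem-lift}
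\quad
\begin{enumerate}[$(i)$]
\item Multiplication by $p$ identifies the additive group of the ring for $a-1$ with the subgroup $pR$, and it preserves levels and coordinates. By \eqref{eqn-coeffs}, the signed packing for $a$ therefore restricts on $pR$ to the signed packing for $a-1$ built from $\alpha_1,\dots,\alpha_{a-1}$. Each step extends all four entries of $M$ together to the elements of order $p^a$. This corresponds to the step in \cite[Sects.~4,~5]{JL} that completes a smaller packing by a partition of the elements outside a subgroup.

\item For $a=1$ we have $\pi^2=0$ and $\Phi(u,s,t)=u+\pi u(s+t\om)$. The four sets of nonzero elements on which $([E_1]_g,[E_2]_g)$ is constant then have the form of Chen's sets of type~Q \cite{C}, as generalized in \cite[Sect.~3]{MX}. The case $a=1$ is thus a short proof of Chen's theorem for $\Z_p^4$. The ingredients that allow $a>1$ are the relation $\pi^2=p$ and Lemma~\ref{lem-factor}.

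\item Balancing a single family of overlapping subgroups, level by level, is an idea found in constructions for groups of the form $\Z_{p^a}^2$ \cite{ADJS,D,LM}. Here three families are balanced at once, and the common factor $\alpha_m(u)$ in \eqref{eqn-coeffs} makes them compatible.
\end{enumerate}
\end{remark}

\begin{example}
Let $p=3$, $a=2$ and $\nu=-1$. We may take $U$ to consist of the twelve elements below, with
\begin{align*}
\alpha_2&=1\quad\mbox{on}\quad 1,\ \ 1+\om,\ \ 1+3\om,\ \ 1+4\om,\ \ 1+5\om,\ \ 3+\om,\\
\alpha_2&=-1\quad\mbox{on}\quad \om,\ \ 1+2\om,\ \ 1+6\om,\ \ 1+7\om,\ \ 1+8\om,\ \ 6+\om.
\end{align*}
Here $\alpha_1$ is $1$ on the classes of $1$ and $1+\om$, and is $-1$ on those of $\om$ and $1+2\om$. The element $g=1+3\om+\pi+\om\pi=(1+\pi)(1+\om\pi)$ has level $4$ and coordinates $(1,1,1)$. So $[E_1]_g=[E_2]_g=-1$ and $[F]_g=1$, giving $[M]_g=\left(\begin{smallmatrix}1&0\\-1&0\end{smallmatrix}\right)$. Theorem~\ref{thm-equiv} converts $M$ into a reversible $(26244,13041,6480)$ difference set in $\Z_2^2\times\Z_9^4$.
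\end{example}

We combine Theorem~\ref{thm-lift} with the product construction.

\begin{corollary}\label{cor-signed}
Let $A$ be an abelian group of odd order, and let $b\ge0$. Then $\Z_3^{2b}\times A^4$ has a signed packing, and therefore a covering EBS.
\end{corollary}
\begin{proof}
The group is a direct product of groups $\Z_3^2$ and $\Z_{p^a}^4$ with $p$ odd. Apply Theorem~\ref{thm-product} to Example~\ref{ex-nine} and Theorem~\ref{thm-lift}, and then use Theorem~\ref{thm-equiv}.
\end{proof}

\section{Families of Hadamard Difference Sets}\label{sec6}

In this section, we combine Corollary~\ref{cor-signed} with the results on $2$-groups from Section~\ref{sec2}.

\begin{corollary}\label{cor-HDS}
Let $A$ be an abelian group of odd order.
\begin{enumerate}[$(i)$]
\item Let $T$ be an abelian $2$-group, and let $b,w\ge0$. Then
\[
\Z_2^2\times\Z_4^w\times T^2\times\Z_3^{2b}\times A^4
\]
contains a reversible Hadamard difference set.
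\item Let $B$ be an abelian $3$-group, let $d\ge0$, and let $K$ be an abelian group of order $2^{2d+2}$ and exponent at most $2^{d+2}$. Then $K\times B^2\times A^4$ contains a Hadamard difference set.
\end{enumerate}
\end{corollary}
\begin{proof}
\quad
\begin{enumerate}[$(i)$]
\item By Corollary~\ref{cor-signed} and Theorem~\ref{thm-equiv}, there is a reversible Hadamard difference set in $\Z_2^2\times\Z_3^{2b}\times A^4$. If $\Z_4^w\times T^2$ is nontrivial, apply Result~\ref{res-rev}.
\item By Corollary~\ref{cor-signed} and Result~\ref{res-DJ}~$(ii),(iii)$, the group $B^2\times A^4$ has a covering EBS. Apply Result~\ref{res-DJ}~$(i)$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The previously known groups, in both parts of Corollary~\ref{cor-HDS}, are those for which $A$ can be taken to have square-free exponent. For example, $\Z_2^2\times\Z_9^4$ is new in part $(i)$, and $\Z_2^2\times\Z_{25}^4$ and $\Z_4\times\Z_{25}^4$ are new in part $(ii)$.
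\end{remark}

We now obtain the first two parts of Theorem~\ref{thm-preview}.

\begin{corollary}\label{cor-fourth}
Let $A$ be an abelian group. Then $\Z_2^2\times A^4$ contains a reversible Hadamard difference set, and $A^4$ contains a Hadamard difference set if and only if $|A|$ is even.
\end{corollary}
\begin{proof}
Write $A=A_2\times A'$, where $|A_2|=2^c$ and $|A'|$ is odd. The first statement is Corollary~\ref{cor-HDS}~$(i)$ for $A'$, with $T=A_2^2$ and $b=w=0$. A group containing a Hadamard difference set has even order. Conversely, if $c\ge1$, then $K=A_2^4$ has order $2^{2d+2}$ with $d=2c-1$, and has exponent at most $2^c\le2^{d+2}$. So Corollary~\ref{cor-HDS}~$(ii)$ applies with $B$ trivial.
\end{proof}

For most groups $A$, this determines exactly which powers of $A$ can occur.

\begin{corollary}\label{cor-iff}
Let $A$ be an abelian group such that the square-free part of $|A|$ does not divide $6$, and let $r$ be a positive integer. Then $\Z_2^2\times A^r$ contains a reversible Hadamard difference set if and only if $4$ divides $r$.
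\end{corollary}
\begin{proof}
If $4$ divides $r$, apply Corollary~\ref{cor-fourth} to $A^{r/4}$. For the converse, write $|A|^r=n^2$. Some prime $p\ge5$ occurs in $|A|$ with an odd exponent $f$. Its exponent in $n$ is $fr/2$, which is an even integer by Result~\ref{res-McF}. So $4$ divides $r$.
\end{proof}

\section{Relationship with Paley Type Partial Difference Sets}\label{sec7}

In this section, we show that the off-diagonal entries of a signed packing give a Paley type partial difference set. That the ingredients of Hadamard difference sets can be used for this purpose was discovered by Polhill \cite{P10}.

\begin{proposition}\label{prop-Paley}
Let $M$ be a signed packing in an abelian group $G$ of odd order $n^2>1$. Then $P=\{g\in G\mid[M_{12}+M_{21}]_g=1\}$ is a Paley type partial difference set in $G$.
\end{proposition}
\begin{proof}
The element $W=M_{12}+M_{21}$ has coefficient $0$ at $1_G$ and $\pm1$ elsewhere, so $1_G\notin P$ and $W=2P+1_G-G$. For $\chi\ne\chi_0$, the sum $\chi(W)=2\chi(P)+1$ lies in $n\Z$ by (S3), and is odd by Lemma~\ref{lem-half}. Hence $\chi(W)^2\ge n^2$. By \eqref{eqn-fourier}, we have $\sum_\chi\chi(W)^2=n^2(n^2-1)$. Therefore $\chi_0(W)=0$ and $\chi(W)=\pm n$ for all $\chi\ne\chi_0$. Equivalently, $|P|=\frac{n^2-1}2$ and $\chi(P)=\frac12(-1\pm n)$ for all $\chi\ne\chi_0$.
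\end{proof}

The following result contains the last part of Theorem~\ref{thm-preview}.

\begin{corollary}\label{cor-Paley}
Let $A$ be a nontrivial abelian group of odd order.
\begin{enumerate}[$(i)$]
\item For each $b\ge0$, the group $\Z_3^{2b}\times A^4$ contains a Paley type partial difference set.
\item Suppose that $|A|$ is not a prime power and that its square-free part does not divide $3$. Then, for a positive integer $r$, the group $A^r$ contains a Paley type partial difference set if and only if $4$ divides $r$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part $(i)$ follows from Corollary~\ref{cor-signed} and Proposition~\ref{prop-Paley}, and it gives sufficiency in part $(ii)$. For necessity, some prime $p\ge5$ occurs in $|A|$ with an odd exponent $f$, and $4$ divides $fr$ by Result~\ref{res-Wang}.
\end{proof}

\section{Open Problems}\label{sec8}

Our results do not classify the abelian groups that contain a Hadamard difference set. We mention three questions that they leave open. In each, $p\ge5$ is prime.

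\begin{enumerate}[P1.]
\item Is there a signed packing in an abelian $p$-group that is not a fourth power? The groups $\Z_{p^2}^2\times\Z_p^4$ and $\Z_{p^2}^6$ are not excluded by Result~\ref{res-McF}.

\item The groups $G$ in Theorem~\ref{thm-lift} have exponent $|G|^{1/4}$. Can an abelian $p$-group $G$ of exponent greater than $|G|^{1/4}$ have a signed packing?

\item Can a covering EBS exist on an abelian $p$-group whose order is not a fourth power? By Theorem~\ref{thm-equiv} and Result~\ref{res-McF}, its subsets could not all be closed under inversion.
\end{enumerate}

\end{document}
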